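# The noise threshold for instantaneous frequency, and for a trail in a maze

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor and in every dimension, how much white noise a signal $\sum_k\alpha_ke^{2\pi iN\phi_k}$ can tolerate. The critical level is $N^{-1/4}(\log N\log\log N)^{1/4}$ in dimension one and $(\log N/N)^{d/4}$ in dimension $d\ge2$. Below it, all instantaneous frequencies can be recovered uniformly with relative error $N^{-1/2+\varepsilon}$. Above it, no method can even detect the signal. We also close the gap in the path detection problem of Arias-Castro, Candès, Helgason and Zeitouni. The minimax threshold in the planar lattice is of order $(\log n\log\log n)^{-1/2}$, so neither previously known bound was sharp.

## 1. Introduction

### Instantaneous frequency

We observe
$$dY=f\,dx+\sigma\,dW\qquad\text{on }[0,1]^d,$$
where $W$ is standard complex white noise and $\sigma$ is known. Fix $M\ge2$. As in the theory of synchrosqueezed transforms [10, 18], a *mode* is a function $\alpha e^{2\pi iN\phi}$ with $\alpha,\phi$ smooth and
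$$M^{-1}\le\alpha\le M,\qquad|\nabla\alpha|\le M,\qquad M^{-1}\le|\nabla\phi|\le M,\qquad|\nabla^2\phi|\le M.$$
Its instantaneous frequency is $N\nabla\phi$. Fix $K\ge1$ and $s\in(1/2,1)$. Let $\mathcal F_N$ consist of the sums of at most $K$ modes, including the empty sum, such that $N|\nabla\phi_k-\nabla\phi_l|\ge N^s$ everywhere for $k\ne l$.

How large can $\sigma$ be before the frequencies are lost? Yang [18] proved that synchrosqueezing estimates them with high probability. His probability bounds tend to one only when $\sigma=o(1/N)$, and he left the weakening of this requirement open. Further stability and distribution theory for synchrosqueezing appears in [15, 16, 17]. Detection by chains of chirplets is studied in [7, 8, 13].

The classical benchmark is $\sigma=o(N^{-d/4})$, where the total energy in the band $|\xi|\lesssim N$ reveals the signal. I know of no previous sharp threshold for this class. The true threshold lies above that benchmark. Put
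$$\Lambda_1(n)=\log n\,\log\log n,\qquad\Lambda_d(n)=(\log n)^d\quad(d\ge2),\qquad\sigma_*=N^{-d/4}\Lambda_d(N)^{1/4}.$$

**Theorem 1.** Fix $d,M,K,s$ and $\gamma\in(0,1/2)$. There are $c,C>0$ such that the following hold as $N\to\infty$.

**(a)** If $\sigma\le c\sigma_*$, there is a set-valued estimator $\hat S(x)\subset\mathbb R^d$ with the following property. For every $f\in\mathcal F_N$, with probability at least $1-1/N$, the Hausdorff distance between $\hat S(x)$ and $\{\nabla\phi_k(x)\}_k$ is at most $N^{-\gamma}$ for all $x\in[0,1]^d$. For $f=0$ this means that every $\hat S(x)$ is empty.

**(b)** If $\sigma\ge C\sigma_*$, then for each unit vector $v$ there is a random mode, with $\alpha\equiv1$ and $|\nabla\phi-v|\le1/4$, for which the law of $Y$ is within $o(1)$ of pure noise in total variation.

In case (b), every test is asymptotically powerless. Comparing $v$ with $-v$ shows that no estimator of $\nabla\phi$ is consistent. The minimax error therefore jumps from $N^{-\gamma}$ to order one when $\sigma$ changes by a constant factor.

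At $\sigma\asymp\sigma_*$, no exponent $\gamma>1/2$ is possible in (a). Indeed, adding to $\phi$ a bump of height $c/N$ and width $N^{-1/2}$ changes $f$ by only $o(\sigma_*)$ in $L^2$. Note also that a normalized wave packet of width at most $N^{-1/2}$, as used in [18], has signal coefficient $O(N^{-d/4})=o(\sigma_*)$. So recovery remains possible when every such coefficient is dominated by noise.

### A trail in a maze

Motivated by chirp detection, Arias-Castro, Candès, Helgason and Zeitouni [1] posed the following problem. Fix $a\ge0$ and observe independent Gaussian variables of variance one on
$$\{(t,x)\in\mathbb Z^2:\ 0\le t<n,\ |x|\le t+an,\ x\equiv t\ (\mathrm{mod}\ 2)\}.$$
Under the null hypothesis all means are zero. Under the alternative the mean is $\mu$ on an unknown path $(t,\pi(t))_{0\le t<n}$ with steps $\pm1$, and zero elsewhere. The risk of a test is its type I error plus its worst type II error.

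For $a=0$ the starting point is known. In that case [1] proved that the minimax risk tends to $0$ if $\mu\gg(\log n)^{-1/2}$, and to $1$ if $\mu\ll(\log n)^{-1}(\log\log n)^{-1/2}$. Chatterjee and Zeitouni [9] proved that $\mu\ge C(\log n)^{-1/2}$ suffices for every $a$. These are the best previous bounds known to me.

**Theorem 2.** For each $a\ge0$ there are $c,C>0$ such that the minimax risk tends to $0$ if $\mu\ge C(\log n\log\log n)^{-1/2}$, and tends to $1$ if $\mu\le c(\log n\log\log n)^{-1/2}$.

We do not determine the best constants in either theorem.

### Methods

The lower bound of [1] uses paths with a low predictability profile [3, 12], and that profile cannot be improved [14]. We bound many-point densities instead. The optimal order in dimension one comes from a path whose slope is a coordinate of a branching random walk on the sphere $S^2$. The factor $\log\log n$ is the Green function of this two-dimensional walk run for $\log n$ steps.

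The upper bounds use Ekeland's variational argument [11] to find places where any admissible frequency is unusually close to affine. In dimension one we apply there a multilinear statistic of the type used by Berger and Lacoin [4]. In higher dimensions we apply the variational argument to the Poisson extension of $\Delta\phi$, in the spirit of Bourgain's points of bounded radial variation [5].

Throughout, $n$ and $N$ are large, and constants $c,C$ depend only on the fixed parameters. Procedures may be randomized, so we may weaken a signal by adding noise. Auxiliary notation is local to each section.

## 2. The lower bound for modes

**Proposition 3.** There is a random function $\Phi$ on $[-2,n+2]^d$ with $|\nabla\Phi|\le Cn$, whose weak derivatives of orders $2,\dots,d+1$ are bounded by $C$, and which has the following property. If $p(S)$ denotes the supremum of the joint density of $(\nabla\Phi(x))_{x\in S}$, then
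$$\sum_{S\subset\{0,\dots,n\}^d,\ |S|=k}p(S)\le C\,(C\Lambda_d(n))^{k-1}\qquad(k\ge1).$$

We prove this in Sections 3 and 4.

**Proof of Theorem 1(b).** Let $n=\lfloor c_0\sqrt N\rfloor$ and $\mathcal Z=\{0,\dots,n\}^d$. Fix a smooth $\chi\ge0$ supported in $[-1,1]^d$ whose integer translates sum to one. Fix a smooth $\beta$ that equals one on $[-1,1]^d$ and is supported in $(-2,2)^d$. With independent uniform $\theta_z\in[0,2\pi]$, set
$$\psi=\Phi+\sum_{z\in\mathcal Z}\theta_z\beta(\cdot-z),\qquad\phi(x)=v\cdot x+\frac{\psi(nx)}{2\pi N}.$$
For small $c_0$ we have $|\nabla\phi-v|\le1/4$ and $|\nabla^2\phi|\le1$. Mollifying $\phi$ preserves these bounds and changes the law of $Y$ arbitrarily little, so we may ignore the smoothness requirement.

After demodulating and rescaling, we observe $\mu e^{i\psi}$ in unit white noise on $[0,n]^d$, where $\mu=\sigma^{-1}n^{-d/2}$. By the choice of $C$ in the theorem, $\mu^4\Lambda_d(n)$ is as small a constant as we wish.

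Restricting an observation decreases total variation. It therefore suffices to treat the signal $\mu\big(\sum_{z\in\mathcal Z}\chi(\cdot-z)\big)^{1/2}e^{i\psi}$ on $\mathbb R^d$. Let tildes denote an independent copy. The likelihood ratio $\mathcal L$ of the mixture satisfies
$$\mathbb E_0\mathcal L^2=\mathbb E\exp\Big(2\mu^2\sum_{z\in\mathcal Z}\operatorname{Re}Z_z\Big),\qquad Z_z=\int\chi(\cdot-z)e^{i(\psi-\tilde\psi)}.$$
Integrating by parts $d$ times gives
$$|Z_z|^2\le Cw\big(\nabla\Phi(z)-\nabla\tilde\Phi(z)\big),\qquad w(\xi)=(1+|\xi|)^{-2d}.$$

Split $\mathcal Z$ into its $3^d$ residue classes modulo $3$ and apply Hölder's inequality. For one class, condition on everything except its variables $\theta_z$. The $Z_z$ in that class then have fixed moduli and independent uniform arguments. Since $\mathbb Ee^{t\cos\theta}\le e^{t^2/4}$, we obtain
$$\mathbb E_0\mathcal L^2\le\mathbb E\prod_{z\in\mathcal Z}\Big(1+C\mu^4w\big(\nabla\Phi(z)-\nabla\tilde\Phi(z)\big)\Big).$$
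Expand the product and condition on $\tilde\Phi$. As $w$ is integrable, Proposition 3 gives
$$\mathbb E_0\mathcal L^2\le1+\sum_{k\ge1}(C\mu^4)^k(C\Lambda_d(n))^{k-1}=1+O(\mu^4).$$
Hence $\mathbb E_0|\mathcal L-1|\to0$. ∎

## 3. An unpredictable Lipschitz function

Let $L=\lceil\log_2n\rceil$ and $\varepsilon=1/(10\sqrt L)$. A *random rotation* means a rotation of $\mathbb R^3$ by the angle $\varepsilon$ about a uniformly random axis. Its inverse has the same law.

**Lemma 4.** Let $R_1,\dots,R_m$ be independent random rotations, with $3\le m\le L$. For unit vectors $u,w$, the variable $w\cdot R_1\cdots R_mu$ has density at most $CL/m$.

*Proof.* The transition operator on $S^2$ commutes with rotations. On spherical harmonics of degree $k$ it therefore acts by the normalized character
$$\rho_k=\frac1{2k+1}\sum_{|j|\le k}\cos j\varepsilon=\frac{\sin((k+\frac12)\varepsilon)}{(2k+1)\sin(\varepsilon/2)}.$$
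If $(k+\frac12)\varepsilon\le2$, then $0\le\rho_k\le1-ck^2\varepsilon^2$. Otherwise $|\rho_k|\le1.1/((k+\frac12)\varepsilon)$. In both cases $\rho_k^2\le(1+ck^2\varepsilon^2)^{-1}$.

Thus $R_1\cdots R_mu$ has density at most $\sum_k(2k+1)|\rho_k|^m\le C/(m\varepsilon^2)$ with respect to uniform measure. A coordinate of a uniform point of $S^2$ is uniform on $[-1,1]$. ∎

### The construction

Let $\mathcal D^0$ be the dyadic intervals of $\mathbb R$ with lengths $2^j$, $0\le j\le L$. We call $j$ the *level*. Let $\mathcal D^1=\mathcal D^0+2^L/3$. The level-$j$ endpoints of the two grids are at least $2^j/3$ apart. So every interval shorter than $2^j/3$ lies in a level-$j$ interval of one of the grids.

For each pair of sibling intervals in either grid, take an independent random rotation $R$. Attach $R$ to the left sibling and $R^{-1}$ to the right. Write $R^b_j(t)$ for the rotation attached to the level-$j$ interval of $\mathcal D^b$ containing $t$.

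Fix a unit vector $e$. Take further independent variables $\xi$ and $\xi_I$, uniform on $[-1,1]$. Define
$$g(t)=\sum_{b=0}^1e\cdot R^b_{L-1}(t)\cdots R^b_0(t)e,\qquad V(t)=\int_0^t\Big(\xi+\frac1L\sum_{I\in\mathcal D^0}\xi_I\mathbf 1_I+g\Big).$$
Then $V$ is $5$-Lipschitz. The sum over $I$ follows Häggström and Mossel [12]; the term $g$ is the new ingredient.

We need one deterministic fact. If an interval $G$ occupies at least $1/16$ of a level-$j$ interval $J\in\mathcal D^b$, then
$$\Big|\frac1{|G|}\int_GR^b_{j-1}(t)\cdots R^b_0(t)e\,dt\Big|\ge\frac12.\tag{1}$$
To see this, note that $\|(R+R^{-1})/2-\mathrm{Id}\|\le\varepsilon^2/2$. By induction, the average of $R^b_{i-1}\cdots R^b_0$ over a level-$i$ interval is within $i\varepsilon^2/2\le1/200$ of the identity. All but a fraction $1/32$ of $G$ is a union of intervals ten levels below $J$. So the matrix average in (1) is within $10\varepsilon+1/200+1/16$ of the identity. If $j<10$, it is within $10\varepsilon$ directly.

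**Lemma 5.** For integers $0\le t_0<\dots<t_k\le n$, put $r_i=t_i-t_{i-1}$. The increments $(V(t_i)-V(t_{i-1}))_{1\le i\le k}$ have joint density at most $P(r_1,\dots,r_k)$, where
$$\sum_{r\in\{1,\dots,n\}^k}P(r)\le CL\,(CL\log L)^{k-1}.$$

*Proof.* **The tree of gaps.** Arrange the gaps $G_i=[t_{i-1},t_i]$ in their Cartesian tree. Its root $o$ is the leftmost longest gap. Its two subtrees are built in the same way from the gaps to the left and to the right of $o$.

Write $i^+$ for the parent of $i$, and put
$$j_i=\lfloor\log_2r_i\rfloor,\qquad\ell_i=j_{i^+}-j_i\ge0.$$
The gaps in the subtree of $i$ form an interval. Any gap adjacent to that interval is an ancestor of $i$, and so has length at least $r_{i^+}$.

Let $G_i'$ be $G_i$ with a piece of length $r_i/L$ removed from each end. Let $A_i$ be the average of $g$ on $G_i'$. It differs from the average on $G_i$ by $O(1/L)$.

Call $i\ne o$ *deep* if $\ell_i\ge4\log_2L$. We claim that for every constant $C_0$ and all real numbers $y_i$,
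$$\mathbb P\big(|A_i-A_o-y_i|\le C_0/L\text{ for all deep }i\big)\le\prod_{i\text{ deep}}\frac C{\ell_i}.\tag{2}$$

**Proof of (2).** For deep $i$, choose a grid in which $G_i$ lies in one interval of level $j_i+3$. Let $\mathcal B_i$ be the set of rotation variables attached to the intervals of this grid that contain $G_i$ and have level between $j_i+3$ and $j_i+\lfloor\ell_i/2\rfloor$.

These variables affect $g$ only on an interval $J_i\supset G_i$ of length
$$2^{j_i+\lfloor\ell_i/2\rfloor+1}\le r_{i^+}/L.$$
Hence $J_i$ misses $G_h'$ unless $h$ belongs to the subtree of $i$. In particular, $\mathcal B_i$ affects $A_h$ only for $h$ in that subtree, and it never affects $A_o$.

The sets $\mathcal B_i$ are disjoint. A proper descendant of $i$ uses only levels at most $j_i$. If neither of $h,i$ is a descendant of the other, a shared variable would force $G_h\subset J_i$, which we have excluded.

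Given all variables outside $\mathcal B_i$, we can write
$$A_i=\text{constant}+w\cdot R_1\cdots R_mu,\qquad m=\lfloor\ell_i/2\rfloor-2,$$
where $|w|=1$, and $|u|\ge1/2$ by (1). By Lemma 4, the $i$th event in (2) has conditional probability at most $C/\ell_i$. Integrating out the sets $\mathcal B_i$, descendants before ancestors, proves (2).

**The density.** For each $i\ne o$, choose $I_i\in\mathcal D^0$ inside $G_i$ with $|I_i|\ge r_i/4$. Let $D_i$ be the average of $V'$ on $G_i$. The variable $\xi$ shifts all the $D_i$ equally. The variable $\xi_{I_i}$ affects only $D_i$, with a coefficient between $1/(4L)$ and $1/L$.

Condition on all variables other than these $k$. The density of $(D_i)$ at a point $z$ is then at most $(2L)^{k-1}$. It vanishes unless $|A_i-A_o-y_i|\le C_0/L$ for all $i\ne o$, where the $y_i$ depend only on $z$ and the remaining $\xi_I$. Averaging over the rotations with (2), we may take
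$$P(r)=C^kL^{k-1}\prod_i\frac1{r_i}\prod_{i\text{ deep}}\frac1{\ell_i}.$$

**The sum.** There are at most $4^k$ tree shapes and $L+1$ values of $j_o$. Given these and the $\ell_i$, each $r_i$ ranges over one dyadic block, on which $\sum1/r_i\le1$. Summing over each $\ell_i$ contributes at most $1+4\log_2L+\sum_{\ell=1}^L1/\ell\le C\log L$. ∎

**Proof of Proposition 3 for $d=1$.** Take $\Phi'=n\xi_0+V$, with $\xi_0$ independent and uniform on $[0,1]$. Then $p(\{t_0\})\le1/n$ and $p(\{t_0,\dots,t_k\})\le P(r)/n$. Sum over $t_0$ and $r$. ∎

**Proof of the lower bound in Theorem 2.** Set
$$\pi(t)=2\lfloor(V(t)/5+t)/2\rfloor-t.$$
This path starts at $0$, has steps $\pm1$, and stays within $2$ of $V/5$. By Lemma 5 with $t_0=0$, it agrees with any given path at positive times $t_1<\dots<t_k$ with probability at most $C^kP(r)$.

The second moment of the likelihood ratio is $\mathbb E\prod_t\big(1+(e^{\mu^2}-1)\mathbf 1_{\{\pi(t)=\tilde\pi(t)\}}\big)$. When $\mu^2\Lambda_1(n)$ is a small enough constant, this is at most
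$$e^{\mu^2}\Big(1+\sum_{k\ge1}(C\mu^2)^kL(CL\log L)^{k-1}\Big)=1+O(\mu^2L)=1+o(1).$$
So the minimax risk tends to one. ∎

## 4. Unpredictable gradients for $d\ge2$

In this section, distances between points are measured in the sup norm. Keep $L=\lceil\log_2n\rceil$ and $\mathcal Z=\{0,\dots,n\}^d$.

For $1\le j\le L$, let $a_j=2^{3\nu(j)/4}/L$, where $2^{\nu(j)}$ is the largest power of two dividing $j$. Put $a_j=1/L$ for $j=-2,-1,0$. Then $\sum a_j\le C$. Moreover, any $\ell$ consecutive integers in $[1,L]$ include one with $a_j\ge c\ell^{3/4}/L$.

With $\chi$ as in Section 2, define
$$\Phi(x)=n\,\xi\cdot x+\sum_{j=-2}^La_j4^j\sum_{z\in\mathbb Z^d}(\chi\,p_{j,z})(2^{-j}x-z).$$
Here the $p_{j,z}$ are polynomials of degree at most two. Their coefficients and the coordinates of $\xi$ are independent and uniform on $[-\frac12,\frac12]$. Only finitely many of them matter. The derivative bounds in Proposition 3 follow from $\sum a_j\le C$.

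Let $B_S$ be the linear map from the coefficients to $(\nabla\Phi(x))_{x\in S}$, and put $w(S)=\det(B_SB_S^{\mathsf T})^{-1/2}$. Ball [2] proved that a central section of codimension $m$ of the unit cube has volume at most $2^{m/2}$. By the Brunn–Minkowski inequality, the same holds for noncentral sections. Hence $p(S)\le2^{d|S|/2}w(S)$.

For $x\in\mathcal Z\setminus S$, let $\kappa(x,S)$ be the least number with the following property. For every unit vector $e$, some real coefficient vector of Euclidean norm at most $\kappa(x,S)$ produces gradient $e$ at $x$ and gradient $0$ on $S$. The Schur complement formula gives
$$w(S\cup\{x\})\le\kappa(x,S)^dw(S).$$
The linear term of $\Phi$ gives $w(\{x\})\le n^{-d}$. We will prove that for $S\ne\emptyset$,
$$\sum_{x\in\mathcal Z\setminus S}\kappa(x,S)^d\le CL^d|S|.\tag{3}$$
Then $W_k=\sum_{|S|=k}w(S)$ satisfies $W_1\le C$ and $(k+1)W_{k+1}\le CkL^dW_k$, which proves Proposition 3.

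### Bounds on $\kappa$

For a polynomial $q$ of degree at most two and a point $y$, let
$$q^{[j,y]}=q\sum_{z:\,|z-2^{-j}y|\le2}\chi(2^{-j}\cdot-z).$$
This function equals $q$ on $B(y,2^j)$ and vanishes outside $B(y,3\cdot2^j)$. Layer $j$ of $\Phi$ produces it with coefficients of norm at most $C(a_j4^j)^{-1}\sup_{B(y,3\cdot2^j)}|q|$.

Let $y$ be a point of $S$ nearest to $x$, and put $r=r(x)=|x-y|$. Taking $q^{[j,x]}$ with $q=e\cdot(\cdot-x)$ and $r/8<2^j\le r/4$ gives
$$\kappa(x,S)\le CL/r.\tag{4}$$

For an integer $\ell\ge10$, call $x$ *$\ell$-isolated* if $2^\ell\le r\le2^{L-\ell}$ and no point of $S$ has distance from $y$ in $(2^{-\ell}r,2^\ell r)$. For such $x$, choose a symmetric matrix $H$ with $H(x-y)=e$ and $\|H\|\le C/r$. Let $q=\frac12(\cdot-y)^{\mathsf T}H(\cdot-y)$. Choose $j_\pm$ with $a_{j_\pm}\ge c\ell^{3/4}/L$ and
$$2^{1-\ell}r\le2^{j_-}\le r/4,\qquad2r\le2^{j_+}\le2^{\ell-2}r.$$
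The function $q^{[j_+,y]}-q^{[j_-,y]}$ vanishes near $S$ and equals $q$ near $x$. Therefore
$$\kappa(x,S)\le CL/(r\ell^{3/4}).\tag{5}$$

### Points that are not isolated

We claim that
$$\sum_{x\text{ not }\ell\text{-isolated}}r(x)^{-d}\le C\ell|S|.\tag{6}$$
The argument is a form of the well-separated pair decomposition [6].

The sum of $|x-y|^{-d}$ over a dyadic annulus about $y$ is bounded. So the points with $r<2^\ell$ or $r>2^{L-\ell}$ contribute at most $C\ell|S|$.

Order $S$ as $s_1,s_2,\dots$, each time choosing a point farthest from those already chosen. Let $d_i$ be that distance, with $d_1=\infty$. For $h<i$, call $\{s_h,s_i\}$ a *link* if $|s_h-s_i|\le6d_i$. The first $i$ points are $d_i$-separated, so there are at most $C|S|$ links.

Take any remaining $x$ in (6). Let $z\in S$ be closest to $y$ subject to $|z-y|>2^{-\ell}r$. Then $\rho=|z-y|<2^\ell r$. The points $s_i$ with $d_i>\rho/4$ form a $\rho/4$-net of $S$. Choose net points $p$ and $p'$ within $\rho/4$ of $y$ and $z$ respectively. Then $\rho/2\le|p-p'|\le3\rho/2$, so $\{p,p'\}$ is a link.

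By the choice of $z$, we have $|p-y|\le2^{-\ell}r$, and thus $r\le|x-p|\le2r$. So $|x-p|$ is within a factor $2^{\ell+2}$ of the length of the link. Each link therefore accounts for $O(\ell)$ dyadic annuli. This proves (6).

Every $x$ either is not $10$-isolated, or is $\ell$-isolated but not $2\ell$-isolated for some $\ell=10\cdot2^i$. By (4)–(6), the left side of (3) is at most
$$CL^d|S|\Big(1+\sum_{i\ge0}(10\cdot2^i)^{1-3d/4}\Big).$$
The series converges for $d\ge2$. This completes the proof of Proposition 3. ∎

## 5. Finding a Lipschitz path

From now on, $L=\log n$.

**Proposition 6.** For each integer $B\ge1$ there is $C_1$ with the following property. Put $\nu=(C_1/\Lambda_1(n))^{1/2}$. Observe independent real variables $X_v$, indexed by $v=(t,x)\in\mathbb Z^2$ with $0\le t<n$ and $|x|\le Bn$. There is a test with both error probabilities at most $e^{-cL^2}$ between these hypotheses:

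- **Null.** All $X_v$ have mean $0$ and variance $1$.
- **Alternative.** The variances are at most $3$. The means satisfy $m_v\ge0$ and $\sum_xm_{t,x}\le1$ for all $t$. Some path in the array with $|\pi(t+1)-\pi(t)|\le B$ has $m_{t,\pi(t)}\ge\nu$ for all $t$.

*Proof.* **Step 1: every path has a flat stretch.** Let $\delta=4B/L$. Among intervals $I\subset[0,n-1]$ with distinct integer endpoints, maximize
$$(\text{slope of the chord of }\pi\text{ over }I)+\delta\log|I|.$$
Comparison with the whole interval shows that the maximizer has length $n_0\ge\sqrt n/2$.

Translate $I$ to $[0,n_0]$ for the moment, and let $g$ be $\pi$ minus its chord. Maximality gives
$$g(t+r)-g(t)\le h(r):=\delta r\log(n_0/r).$$
The function $h$ increases on $[0,n_0/e]$, and $g(0)=g(n_0)=0$. So for $r\le n_0/e$,
$$\sum_{t=0}^{n_0-r}\big(g(t+r)-g(t)\big)=\sum_{u=0}^{r-1}\big(g(n_0-u)-g(u)\big)\ge-2rh(r).$$
These two bounds give $\sum_t|g(t+r)-g(t)|\le4n_0h(r)$. Round the chord slope to $\lambda\in\delta\mathbb Z$. Then for $1\le r\le n_0/e$,
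$$\sum_{t:\,t,t+r\in I}\beta(t,r)\le5n_0,\qquad\beta(t,r):=\frac{|\pi(t+r)-\pi(t)-\lambda r|}{h(r)}.\tag{7}$$

**Step 2: the statistic.** A *candidate* consists of an interval $I$ of length $n_0\ge\sqrt n/2$, a slope $\lambda\in\delta\mathbb Z$ with $|\lambda|\le2B$, and an integer $x_0$ with $|x_0|\le Bn$. There are $n^{O(1)}$ candidates. Under the alternative, the *true candidate* is the one from Step 1, with $x_0$ the value of $\pi$ at the left end of $I$.

For a candidate, put $r_*=n_0e^{-\sqrt L}$ and $\mathcal R=\mathbb Z\cap[\sqrt{n_0},r_*]$. Define
$$\Gamma(r,x)=\frac{\mathbf 1_{\mathcal R}(r)}{h(r)}e^{-|x-\lambda r|/h(r)},\qquad\Lambda=\sum_{r\in\mathcal R}\frac1{h(r)}\asymp L\log L.$$
On $\mathcal R$ we have $h(r)\ge\max(1,\delta r)$. Hence
$$\Gamma(r,x)\le CL/r,\qquad\sum_x\Gamma(r,x)\le C,\qquad\sum_{r,x}\Gamma(r,x)^2\le C\Lambda.\tag{8}$$

Take $b=\lfloor L^2\rfloor$ disjoint blocks in $I$, each consisting of $n_1=\lfloor n_0/b\rfloor$ consecutive times. Let $q=\lceil\log L\rceil$. For a block $J$, define
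$$P_J=\sum_{v_0,\dots,v_q}w(v)\prod_{i=0}^qX_{v_i},\qquad w(v)=\prod_{i=1}^q\Gamma(v_i-v_{i-1}).$$
The sum runs over sites $v_i=(t_i,x_i)$ of the array that have time in $J$ and height within $Bn_0$ of the candidate's starting height.

Times strictly increase in each nonzero term. Under the null, distinct terms are therefore orthogonal, so
$$\mathbb EP_J=0,\qquad\operatorname{Var}P_J=\sum w(v)^2\le Cn_0^2(C\Lambda)^q.\tag{9}$$

**Step 3: the mean under the alternative.** Consider the true candidate. By (7) and Markov's inequality, at least half of the blocks satisfy
$$\frac1{n_1}\sum_{r\in\mathcal R}\frac1{\Lambda h(r)}\sum_{t:\,t,t+r\in J}\beta(t,r)\le C.$$
Call these blocks *good*.

In a good block, choose $t_0$ uniformly from the first half. Choose independent $r_1,\dots,r_q\in\mathcal R$ with probabilities $1/(\Lambda h(r))$, and put $t_i=t_{i-1}+r_i$. These times stay in the block because $qr_*=o(n_1)$. Each $t_{i-1}$ is independent of $r_i$ and has point probabilities at most $3/n_1$. Hence $\mathbb E\beta(t_{i-1},r_i)\le C$.

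All terms of $\mathbb EP_J$ are nonnegative. Keeping only those on the path and using Jensen's inequality gives
$$\mathbb EP_J\ge\frac{n_1}3\nu^{q+1}\Lambda^q\,\mathbb Ee^{-\sum_i\beta(t_{i-1},r_i)}\ge2\tau,\qquad\tau:=\frac{n_1}6\nu(c\nu\Lambda)^q.$$
The constants here and in (9) do not depend on $C_1$. The bound in (9), divided by $\tau^2$, is at most $CL^6(C/C_1)^q$. Fix $C_1$ so large that this tends to zero. Note also that $\tau\ge cn_0L^{-3}$.

**Step 4: the variance under the alternative.** For nonempty $A\subset\{0,\dots,q\}$, let
$$G_A\big((v_i)_{i\in A}\big)=\sum_{(v_i)_{i\notin A}}w(v)\prod_{i\notin A}m_{v_i}.$$
Expand $P_J$ in the centered variables $X_v-m_v$. Orthogonality for each fixed $A$, followed by the triangle inequality, gives
$$\operatorname{Var}P_J\le C^q\max_A\sum G_A^2.$$
The full set $A$ is handled by (9), after enlarging $C_1$. For proper $A$ we claim that
$$\sum G_A^2\le L^{Cq}n_0r_*.\tag{10}$$

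Let $\Delta=\prod(t_{a'}-t_a)$, where the product is over consecutive elements $a<a'$ of $A$. By singling out the largest part, we have
$$\sum_{r_1+\dots+r_p=R}\ \prod_i\frac1{r_i}\le\frac{p^2(CL)^{p-1}}R\qquad(R\le n).$$
Apply this between consecutive elements of $A$, and use $\sum_{r\le n}1/r\le CL$ beyond its extreme elements. Together with (8) and $\sum_xm_{t,x}\le1$, this gives $G_A\le L^{Cq}/\Delta$. Consequently
$$\sum G_A^2\le L^{Cq}\sum_{v_0,\dots,v_q}\frac{w(v)}\Delta\prod_{i\notin A}m_{v_i}.$$

Fix an index $o\notin A$. Associate each other index with the edge of the chain $0,1,\dots,q$ that leads from it toward $o$. Assign the factor $1/(t_{a'}-t_a)$ to $a$ if $a<o$, and to $a'$ otherwise. Every element of $A$ except one receives exactly one factor. That factor is at most $1/r$, where $r$ is the time length of the associated edge.

Now sum over the sites from both ends of the chain toward $o$.

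- An index outside $A$ contributes at most $\Lambda$.
- An index in $A$ with an assigned factor contributes at most $\sum_{r,x}\Gamma(r,x)/r\le CL$.
- The one remaining index in $A$ contributes at most $\sum_{r,x}\Gamma(r,x)\le Cr_*$.

The final sum $\sum m_{v_o}$ is at most $n_0$. This proves (10).

Since $L^{Cq}e^{-\sqrt L}\to0$, we conclude that $\operatorname{Var}P_J=o(\tau^2)$ under both hypotheses.

**Step 5: voting.** Reject if, for some candidate, at least $b/4$ blocks have $P_J>\tau$. For a fixed candidate the blocks are independent. By Chebyshev's inequality, a block exceeds $\tau$ with probability $o(1)$ under the null. A good block of the true candidate does so with probability $1-o(1)$. Hoeffding's inequality and a union bound give errors at most $n^{O(1)}e^{-cb}\le e^{-c'L^2}$. ∎

**Proof of the upper bound in Theorem 2.** Add noise and rescale if necessary so that $\mu\le1$. Fill the missing sites of the rectangular array with independent standard Gaussians. Then apply Proposition 6 with $B=\lceil a\rceil+1$. ∎

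## 6. Recovering the frequencies

Assume $\sigma=c\sigma_*$, and rescale by $T=\sqrt N$. We observe $F=\mu\sum_k\alpha_ke^{i\psi_k}$ in unit white noise on $[0,T]^d$. Here $\mu^4=c^{-4}/\Lambda_d(N)$, and the rescaled functions satisfy
$$|\nabla\alpha_k|\le M/T,\quad|\nabla^2\psi_k|\le2\pi M,\quad|\nabla\psi_k|\le2\pi MT,\quad|\nabla\psi_k-\nabla\psi_l|\ge T^{2s-1}.$$
Fix $\eta>0$ with $2\eta<\min(2s-1,1-2\gamma)$, and let $n=\lfloor T^\eta\rfloor$. Then $\Lambda_d(n)\asymp\Lambda_d(N)$.

Let $Q\subset[0,T]^d$ be a cube of side $n$, and let $\omega\in\mathbb Z^d$. Call a component *near* if $|\nabla\psi_k-\omega|\le7Mdn$ throughout $Q$. Call it *far* if $|\nabla\psi_k-\omega|\ge n^2$ throughout $Q$.

**Proposition 7.** Fix $D_0>0$. If $\mu^4\Lambda_d(n)$ exceeds a sufficiently large constant, there is a test for $(Q,\omega)$ with error probability at most $n^{-D_0}$ in each of the following cases. It accepts when all components are far. It rejects when one component is near and all others are far.

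**Proof of Theorem 1(a).** Cover $[0,T]^d$ by $O(T^d)$ such cubes. Run the test for each cube and each $\omega\in\mathbb Z^d$ with $|\omega|\le7MT$. Choose $D_0$ large, and then $c$ small, so that with probability at least $1-1/N$ no test errs.

For each $x\in[0,1]^d$, select a cube $Q$ of the cover containing $Tx$, and set
$$\hat S(x)=\{\omega/(2\pi T):\text{ the test for }(Q,\omega)\text{ rejects}\}.$$
For the lattice point $\omega$ nearest to $\nabla\psi_k(Tx)$, component $k$ is near and the others are far. So that test rejects. Conversely, every rejected $\omega$ is within $n^2+Cn$ of some $\nabla\psi_k(Tx)$. The Hausdorff distance is therefore at most $Cn^2/T\le N^{-\gamma}$. ∎

It remains to prove Proposition 7. By demodulating, we may assume $\omega=0$.

**Proof of Proposition 7 for $d=1$.** Take $Q=[0,n]$. For integers $0\le t<n$ and $|x|\le Bn$, with $B$ a large constant, let
$$X_{t,x}=\Big|\int_t^{t+1}e^{-2\pi ixy}\,dY(y)\Big|^2-1.$$
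These variables are independent. Their means are $m_{t,x}=|c_{t,x}|^2$, where $c_{t,x}$ is the corresponding Fourier coefficient of $F$. Their variances are $1+2m_{t,x}$. By Parseval's identity, $\sum_xm_{t,x}\le C\mu^2\le1$.

Integration by parts bounds the coefficient of component $k$ by $C\mu/(1+|2\pi x-\psi_k'(t)|)$. Far components thus contribute $O(\mu/n^2)$ to each coefficient in the array.

A near component has energy at least $\mu^2/M^2$ on each unit interval. It therefore has a coefficient of modulus at least $c\mu$ at some integer within $C$ of $\psi_k'(t)/(2\pi)$. As $t$ varies, these integers form a path in the array with steps at most $B$. The means along it are at least $c\mu^2\ge\nu$. So the test of Proposition 6 rejects with probability at least $1-e^{-cL^2}$.

If all components are far, consider the likelihood ratio of the observed coefficients against pure noise. Its second moment is $\exp(2\sum|c_{t,x}|^2)\le2$. By the Cauchy–Schwarz inequality, the test rejects with probability at most $(2e^{-cL^2})^{1/2}$. ∎

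## 7. Proposition 7 for $d\ge2$

Center $Q$ at the origin. We first study the phase $\psi$ of a near component. Subtract $\psi(0)$ and multiply by a cutoff at scale $n$ that equals one on $\frac12Q$. This produces a function in $C_c^\infty(\mathbb R^d)$ with bounded Hessian and the same gradient on $\frac12Q$. We still call it $\psi$.

Let $P_\rho$ be the Poisson kernel, so that $P_1(y)\asymp(1+|y|)^{-d-1}$. Put
$$\Psi(\cdot,\rho)=P_\rho*\psi,\qquad U=\Delta_x\Psi=-\partial_\rho^2\Psi.$$
Then $U$ is harmonic and $|U|\le C_2$. Set $m=\lfloor L/10\rfloor$ and $\delta=20C_2/m$.

Let $\operatorname{dist}$ be the hyperbolic distance in the upper half-space. Call a point $Z$ *good* if
$$U(Z')\le U(Z)+\delta\operatorname{dist}(Z,Z')\quad\text{for all }Z'.$$
This one-sided condition on the Laplacian controls the whole gradient.

**Lemma 8.** If $(x,r)$ is good, there is a polynomial $q$ of degree at most two such that
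$$\int_{B(x,Rr)}|\nabla\psi-\nabla q|\le C\delta R^Cr^{d+1}\qquad(R\ge1).$$

*Proof.* Replacing $\psi$ by $r^{-2}\psi(x+r\,\cdot)$, we may assume $(x,r)=(0,1)$. Let $U_0=U-U(0,1)$. For $\rho\le1/2$, goodness gives
$$U_0(y,\rho)\le C\delta\big(\log(1/\rho)+\log(2+|y|)\big).$$
Also $\int U_0(y,\rho)P_{1-\rho}(y)\,dy=0$ and $P_{1-\rho}\asymp P_1$. Therefore
$$\int|U_0(y,\rho)|P_1(y)\,dy\le C\delta\log(1/\rho).\tag{11}$$
Since $|\nabla P_\rho|\le CP_\rho/\rho$, the semigroup property gives
$$\int|\nabla_yU(y,\rho)|P_1(y)\,dy\le C\delta\rho^{-1}\log(2/\rho)\qquad(\rho\le1).\tag{12}$$

Let $\partial^3$ be any third derivative in $(y,\rho)$. Then $\partial^3\Psi(\cdot,1)=k*U(\cdot,1/2)$, where $\hat k(\xi)=h(\xi)e^{-|\xi|/2}$ and $h$ is homogeneous of degree one and smooth away from $0$. Thus $\int k=0$.

A smooth dyadic piece of $\hat k$ at $|\xi|\asymp2^j$ has kernel at most $C2^{j(d+1)}e^{-c2^j}(1+2^j|y|)^{-d-2}$. Summing over $j$ gives $|k|\le CP_1$. By (11),
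$$|\partial^3\Psi(y,1)|\le C\delta(1+|y|)^{d+1}.\tag{13}$$

Finally, Taylor's formula in $\rho$ reads
$$\psi=\Psi(\cdot,1)-\partial_\rho\Psi(\cdot,1)-\int_0^1\rho\,U(\cdot,\rho)\,d\rho.$$
Let $q$ be the second-order Taylor polynomial of $\Psi(\cdot,1)$ at $0$, minus the first-order Taylor polynomial of $\partial_\rho\Psi(\cdot,1)$ at $0$. Take gradients, and apply (13) to the first two terms and (12) to the integral. ∎

**Lemma 9.** There are good points $Z_i=(x_i,r_i)$, $1\le i\le k$, with $m/5\le k\le m$, such that
$$|x_i|\le n^{0.9},\qquad n^{0.6}\le r_i\le n^{0.8},\qquad\sum_{i<k}\operatorname{dist}(Z_i,Z_{i+1})\le CL,$$
and the numbers $\log r_i$ are $1$-separated.

*Proof.* We alternate two moves.

*Jump.* From any point $Z$, move to a maximizer $Z'$ of $U-\delta\operatorname{dist}(Z,\cdot)$. A maximizer exists because $U$ is bounded and continuous. By the triangle inequality, $Z'$ is good. The move increases $U$ by at least $\delta\operatorname{dist}(Z,Z')$.

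*Descend.* At a good point $Z=(x,r)$, the function $U(y,r/e)-U(Z)$ has mean zero against $P_{(1-1/e)r}(y-x)$. For a large constant $C$, goodness shows that the region $|y-x|>Cr$ contributes at most $\delta/20$ to this mean. The complementary region has mass at least $1/2$. So some $y$ with $|y-x|\le Cr$ has $U(y,r/e)\ge U(Z)-\delta/10$. Move to $(y,r/e)$. This move has bounded hyperbolic length.

Start at $(0,n^{3/4})$ and perform $m$ rounds, each a jump followed by a descent. If $D$ is the total length of the jumps, then $\delta D-m\delta/10\le2C_2$. Hence $D\le m/5$, and the whole route has length at most $CL$.

The logarithm of the height is $1$-Lipschitz for the hyperbolic metric. So all heights lie in $[n^{0.63},n^{0.77}]$. A move of length $t$ from height $r$ has horizontal displacement at most $re^t$. The total displacement is therefore at most $CLn^{0.79}\le n^{0.9}$.

The logarithmic height falls by at least $m-D$ overall. The unit intervals that it traverses during descents thus cover a set of length at least $m-2D\ge3m/5$. Among the good points visited, choose a maximal subset with $1$-separated logarithmic heights, and keep their order. If it has $k$ elements, that set is covered by $k$ intervals of length $3$. So $k\ge m/5$. ∎

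### Polynomially many chains

An *atom* is a pair $(R,q)$ of the following form.

- $R\subset\frac12Q$ is a dyadic cube of side $r\in[n^{0.6}/2,n^{0.8}]$.
- $q$ is a polynomial of degree at most two. At the center of $R$ it vanishes and has gradient in $\delta r\mathbb Z^d$. Its Hessian has entries in $\delta\mathbb Z$.
- $|\nabla^2q|\le C$, and $|\nabla q|\le Cn$ on $R$.

There are $n^{O(1)}$ atoms.

For an integer $D\ge1$, say that an atom $(R',q')$ of side $r'$ is a *$D$-successor* of $(R,q)$ if $|\log(r'/r)|\le D$, the centers are within $e^Dr$, and $\sup_{R'}|\nabla q'-\nabla q|\le e^D\delta r'$. An atom has at most $e^{CD}$ such successors.

A *chain* is a sequence of atoms with distinct side lengths, each a $D_i$-successor of the previous one, with $\sum D_i\le CL$. There are at most $2^{CL}$ possible sequences $(D_i)$. Hence there are only $n^{O(1)}$ chains.

For each point of Lemma 9, take the dyadic cube $R_i\ni x_i$ with side in $(r_i/2,r_i]$. Round the polynomial of Lemma 8 to obtain $q_i$. Rounding preserves the estimate of that lemma, so
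$$\frac1{|R_i|}\int_{R_i}|\nabla\psi-\nabla q_i|\le C\delta r_i.\tag{14}$$
For an affine map on a cube, the supremum and the mean of its norm are comparable. So (14) gives the bounds required of an atom.

Apply Lemma 8 at both $Z_i$ and $Z_{i+1}$ to the cube $R_{i+1}$. This shows that the second atom is a $D_i$-successor of the first, with $D_i\le C(1+\operatorname{dist}(Z_i,Z_{i+1}))$. Thus, with suitable constants in the definitions, every near component has a chain of at least $cL$ atoms satisfying (14).

### The test

For an atom $(R,q)$ of side $r$, put $b=\lceil C_3\delta r^2\rceil$ and divide $R$ into $b^d$ equal subcubes $R'$. Their side is between $1/n$ and $1/(C_3\delta r)$. Let $\Pi$ be the orthogonal projection onto the span of the functions $\mathbf 1_{R'}e^{iq}$.

Suppose the atom satisfies (14) for the near component, and put $G=\alpha e^{i(\psi-q)}$. The mean of $|\nabla G|$ on $R$ is at most $C\delta r$. By the $L^1$ Poincaré inequality, replacing $G$ by its subcube averages changes it by at most $C/C_3$ in mean. Since $|G|\ge1/M$, a large $C_3$ gives
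$$\|\Pi(\alpha e^{i\psi})\|\ge r^{d/2}/(2M).$$

For a far component and any atom, some partial derivative of $\psi_k-q$ has modulus at least $cn^2$ throughout $R$. One integration by parts on each subcube gives
$$\|\Pi(\alpha_ke^{i\psi_k})\|\le Cr^{d/2}/n.$$

For a chain, define
$$A=\sum_ib_i^{-d/2}\Pi_i,\qquad\mathcal S=\sum_ib_i^{-d/2}\big(\|\Pi_iY\|^2-b_i^d\big).$$
If all components are far, then $\langle F,AF\rangle\le1$ for every chain. If one is near and the others are far, some chain has
$$\langle F,AF\rangle\ge cL\mu^2\delta^{-d/2}\ge cL\,(\mu^4L^d)^{1/2}.\tag{15}$$

The side lengths in a chain are distinct powers of two, and $b_i\ge n^{0.1}$. Hence $\|A\|\le1$ and
$$\operatorname{tr}A^2\le\sum_{i,j}\frac{\min(b_i,b_j)^d}{(b_ib_j)^{d/2}}\le CL.$$
Write
$$\mathcal S=\langle F,AF\rangle+2\operatorname{Re}\langle W,AF\rangle+\big(\langle W,AW\rangle-\operatorname{tr}A\big).$$
The middle term is Gaussian with variance at most $2\langle F,AF\rangle$. The last term is a sum of independent centered exponential variables, weighted by the eigenvalues of $A$.

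Apply the Gaussian tail bound, Bernstein's inequality and a union bound over the $n^{O(1)}$ chains. With probability at least $1-n^{-D_0}$, every chain satisfies
$$|\mathcal S-\langle F,AF\rangle|\le\tfrac12\langle F,AF\rangle+C_4L,$$
where $C_4$ does not depend on $\mu$.

Reject if some chain has $\mathcal S>2C_4L$. On the event above, the test accepts when all components are far. By (15), it rejects in the other case once $\mu^4L^d$ exceeds a large enough constant. This proves Proposition 7 and completes the proof of Theorem 1. ∎
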